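\documentclass[a4paper, 11pt]{amsart}
\title[Optimal constants in the BG inequality]
{On the optimal constant in the Bogomolov-Gieseker inequality in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
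\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\Step}[2]{\smallskip\noindent\textsc{Step #1} (#2).}

\begin{document}

\begin{abstract}
Slope semistable sheaves on a smooth projective surface $S$ in characteristic $p>0$ satisfy $\Delta+C\ch_0^2 \geq 0$ for some constant $C$. We study the smallest such constant. For minimal surfaces of general type and $p \geq 5$, we show that the coefficient $5$ of $K_S^2$ in Koseki's bound can be replaced by $(p^2-1)/\bigl(4(p-3)(3p+1)\bigr)$, and that this is optimal. For quasi-elliptic surfaces we compute the constant exactly. It cannot be bounded in terms of $\chi(\mcO_S)$.
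\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The Bogomolov-Gieseker (BG) inequality \cite{bog78, gie79} says that a slope semistable torsion free sheaf $E$ on a smooth projective surface $S$ in characteristic zero satisfies
\[
\Delta(E):=\ch_1(E)^2-2\ch_0(E)\ch_2(E) \geq 0.
\]
In characteristic $p>0$ it is violated, for instance on the surfaces of Raynaud \cite{ray78}. Koseki \cite[Theorem 1.1]{kos23} introduced the corrected inequality
\begin{equation} \label{eq:bg}
\Delta(E)+C\ch_0(E)^2 \geq 0,
\end{equation}
and proved it with $C=5K_S^2-\chi(\mcO_S)+2$ for minimal surfaces of general type.

Let $C(S) \geq 0$ be the smallest constant such that (\ref{eq:bg}) holds for all numerically non-trivial nef divisors $H$ and all $\mu_H$-semistable torsion free sheaves. By Langer's results \cite[Sections 6 and 7]{lan16}, it is a birational invariant, and it vanishes unless $S$ is of general type or quasi-elliptic of Kodaira dimension one. We treat these two cases. Our main result gives the optimal coefficient of $K_S^2$:

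\begin{thm} \label{thm:main}
Let $p \geq 5$ and put
\[
c_p:=\frac{p^2-1}{4(p-3)(3p+1)}.
\]
Let $S$ be a minimal surface of general type in characteristic $p$.
\begin{enumerate}
\item We have $C(S) \leq c_pK_S^2+4p$.
\item If $b_1(S)>0$ or $K_S^2 \geq 8p^3$, then $C(S) \leq c_pK_S^2$.
\item The equality $C(S)=c_pK_S^2$ holds for Raynaud's surfaces, whose $K_S^2$ is unbounded.
\end{enumerate}
\end{thm}

We have $c_5=3/16$ and $c_7=3/22$, and $c_p$ decreases to $1/12$. The first steps of the proof also give a bound in every characteristic. By Noether's inequality, it is smaller than Koseki's constant for every surface of general type.

\begin{thm} \label{thm:all}
For every minimal surface $S$ of general type in characteristic $p>0$, we have
\[
C(S) \leq \frac{p+1}{3(p-1)}\left(K_S^2+\frac54\right) \leq K_S^2+\frac54.
\]
\end{thm}

In the quasi-elliptic case we determine the constant itself:

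\begin{thm} \label{thm:qe}
Let $f \colon S \to B$ be a minimal quasi-elliptic surface of Kodaira dimension one. Write $K_S \equiv dF$, where $F$ is a fiber. Then
\[
C(S)=\max\left\{0, \ \frac{pd-2g(B)+2}{p^2}-\chi(\mcO_S)\right\}.
\]
If $f$ has no multiple fibers, this equals $\frac{p-1}{p^2}\max\{0, \, 2g(B)-2-p\chi(\mcO_S)\}$.
\end{thm}

Hence $C(S)$ is now known for all surfaces which are not of general type. We leave two questions open. We do not know whether the term $4p$ is needed for the bounded family of surfaces not covered by Theorem \ref{thm:main} (2), and we do not determine the optimal coefficient of $K_S^2$ for $p=2, 3$.

\subsection{Idea of proof}
We first bound the variance of the Harder-Narasimhan (HN) slopes of an inseparable pull-back of a semistable bundle. Applied to the Frobenius morphism, this proves Theorem \ref{thm:main} unless $\Omega_S$ contains a line bundle $N$ of large degree. In that case $N$ defines an inseparable cover $Y \to S$ of degree $p$ by a ruled surface. The usual BG inequality holds on $Y$, and we obtain
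\[
C(S) \leq \frac{p^2-1}{12p^2}\vol(N).
\]
The main task is to compare $\vol(N)$ with $K_S^2$. The Hodge index theorem suffices except when $S$ is fibered in rational curves of arithmetic genus $(p-1)/2$ or $p-1$. For these fibrations we estimate the contribution of each degenerate fiber, using a logarithmic model of the foliation on $Y$.

On a quasi-elliptic surface, we compute $\chi(E, E)$ from the endomorphism field of $E$ on the generic fiber. The extremal bundle has rank $p$ and comes from the curve of cusps.

\subsection{Relation with the existing works}
Shepherd-Barron \cite[Theorem 12]{sb91} proved (\ref{eq:bg}) in rank two with $C=K_S^2/4$, for minimal surfaces of general type and $p \geq 3$. Langer's inequalities \cite{lan04, lan15} hold in every rank, with a correction of order $\ch_0^4$. Koseki's theorem is the closest earlier result. It was extended to normal surfaces in \cite{lan23}, and \cite{yz26} discusses related vanishing theorems.

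For quasi-elliptic surfaces, the constant $2-\chi(\mcO_S)$ is stated in \cite[Theorem 1.1 (2)]{kos23} (we refer to the arXiv version). Example \ref{ex:qe} shows that this is incorrect: the estimate $\hom(E, E(K_S)) \leq 1$ used there fails. Theorem \ref{thm:qe} provides the constant needed for the construction of stability conditions in that paper.

Several of our tools have antecedents. Lemma \ref{lem:filt} produces the filtrations of Simpson \cite{sim10}, studied in positive characteristic in \cite{lan14, lsz19}. Lemma \ref{lem:arakelov} is an algebraic version of the Arakelov-Milnor inequality of \cite{bcgt23}. The use of a destabilizing foliation to produce a ruled cover goes back to \cite{eke88, sb91}. Sun \cite{sun19} used Frobenius direct images to violate the BG inequality, and Proposition \ref{prop:lower} builds on this idea. The Chern numbers of Raynaud's surfaces are taken from Gu \cite{gu16}. The extremal bundle in Section \ref{sec:qe} is modeled on the relative Fourier-Mukai transforms of \cite{bri98}.

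\subsection{Plan of the paper}
Section \ref{sec:pre} contains preliminaries and a lower bound for $C(S)$. Section \ref{sec:insep} gives upper bounds via inseparable covers, and Section \ref{sec:fol} proves the inequality we need for foliations on ruled surfaces. Theorems \ref{thm:main} and \ref{thm:all} are proved in Section \ref{sec:gen}, and Theorem \ref{thm:qe} in Section \ref{sec:qe}.

\begin{NaC}
The ground field $k$ is algebraically closed of characteristic $p>0$. Surfaces are smooth and projective.
\begin{itemize}
\item $\Fr$ is the absolute Frobenius morphism, and $\mcT_X$ is the tangent sheaf.
\item For a fibration over a curve $B$, we write $F$ for the class of a fiber and $\beta:=2g(B)-2$. A {\it ruling} is a fibration with general fiber $\bP^1$.
\item For a big divisor $N$ we have $\vol(N)=P^2$, where $P$ is the positive part of its Zariski decomposition. Otherwise $\vol(N)=0$.
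\end{itemize}
\end{NaC}

\section{Preliminaries} \label{sec:pre}
\subsection{Notations on slope stability}
For a torsion free sheaf $E$ of rank $r$ on a surface $S$, put $\nu(E):=\ch_1(E)/r$ and $\delta(E):=-\Delta(E)/r^2$. If $E$ has a filtration with torsion free factors $E_i$ of ranks $r_i$, then
\begin{equation} \label{eq:add}
\delta(E)=\sum_i\frac{r_i}{r}\delta(E_i)+\sum_i\frac{r_i}{r}\bigl(\nu(E_i)-\nu(E)\bigr)^2.
\end{equation}
Fix a numerically non-trivial nef divisor $H$. Let $C_r(S)$ be the supremum of $\delta(E)$ over $\mu_H$-semistable torsion free sheaves of rank at most $r$.

\begin{lem}[{cf. \cite[Proposition 6.2]{lan16}}] \label{lem:pol}
The number $C_r(S)$ is finite and independent of $H$, and it can be computed using only $\mu_H$-stable vector bundles. We have $C(S)=\sup_rC_r(S)$.
\end{lem}
\begin{proof}
Taking the double dual does not decrease $\delta$. By (\ref{eq:add}) and the Hodge index theorem, a semistable sheaf $E$ has a stable factor $E_i$ with $\delta(E) \leq \delta(E_i)$. A sheaf which is semistable for $H'$ but not for $H$ is strictly semistable for a rational class on the segment joining them. Independence of $H$ follows by induction on $r$. Finiteness is Langer's inequality with a rank-dependent correction \cite[Section 3]{lan04}.
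\end{proof}

If the HN factors of $E$ have ranks $r_i$ and slopes $\mu_i$, we put $\Var(E):=\sum_i\frac{r_i}{r}(\mu_i-\mu(E))^2$. For $H$ nef and big, (\ref{eq:add}) and the Hodge index theorem give
\begin{equation} \label{eq:var}
\delta(E) \leq C_r(S)+\Var(E)/H^2.
\end{equation}
We use the following case of \cite[Theorem 7.1]{lan16}: if $\kappa(S)=-\infty$, then $C(S)=0$.

\subsection{Foliations}
By a {\it foliation} on a surface $Y$ we mean a saturated line bundle $\mcG \subset \mcT_Y$ closed under $p$-th powers. We write $\mcG=\mcO_Y(-M)$. A curve is {\it invariant} if $\mcG$ is tangent to it.

\begin{lem}[\cite{rs76}] \label{lem:rs}
Let $\partial$ be a vector field on $k[[x, y]]$ which vanishes at the origin and has non-nilpotent linear part. Assume that $\partial^p$ is a multiple of $\partial$. Then a unit multiple of $\partial$ satisfies $\partial^p=\partial$, and is diagonal with eigenvalues in $\mathbb{F}_p$ in suitable coordinates. In particular, if one eigenvalue is zero, then $\partial$ vanishes along a curve.
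\end{lem}

Let $N \subset \Omega_S$ be the annihilator of a foliation on $S$. Generically it is spanned by $du$ for some $u \in k(S)$. Let $\pi \colon Y \to S$ be a smooth model of $k(S)(u^{1/p})$, and let $\mcG=\mcO_Y(-M)$ be the kernel of $d\pi$. We call $\pi$ the {\it cover associated with $N$}. We have
\begin{equation} \label{eq:cover}
pM \sim \pi^*N+Z_1, \qquad K_Y+(p-1)M \sim \pi^*K_S+Z_2,
\end{equation}
where $Z_1, Z_2$ are $\pi$-exceptional and $Z_1 \geq 0$. Indeed, the local ring of any curve in $Y$ has the form $\mcO[z]$ with $z^p=u'$, where $\mcO$ is a divisorial valuation ring of $k(S)$ and $du'$ is part of a basis of $\Omega_{\mcO}$. Then $dz$ generates $\mcO_Y(M)$. The rule $du' \mapsto (dz)^{\otimes p}$ defines a map $\pi^*N \to \mcO_Y(pM)$, whose divisor is $Z_1$. The second formula follows by taking determinants in the sequence $0 \to \pi^*N \to \pi^*\Omega_S \to \Omega_Y \to \mcO_Y(M) \to 0$, which is exact at the generic point of every non-exceptional curve.

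\subsection{A lower bound}
\begin{prop} \label{prop:lower}
If $S$ has a fibration onto a curve, then $C(S) \geq K_S^2/4-2\chi(\mcO_S)$.
\end{prop}
\begin{proof}
Let $X$ be the generic fiber. The normalization of the reduced geometric generic fiber has a line bundle without cohomology. Both are defined over a finite extension of the base field. Pushing forward, we get a vector bundle on $X$ without cohomology, which we extend to a vector bundle $E$ on $S$. Then $\Fr^e_*E|_X$ has no cohomology either. All its subsheaves have $\chi \leq 0$, so $\Fr^e_*E$ is $\mu_F$-semistable.

Put $\sigma:=K_S^2/4-2\chi(\mcO_S)$. The Riemann-Roch formula reads
\[
2\chi(E)/\rk E=\delta(E)-\sigma+(\nu(E)-K_S/2)^2.
\]
The functor $\Fr_*$ preserves $\chi$, multiplies the rank by $p^2$, and divides the numerical class $\nu-K_S/2$ by $p$. Hence $\delta(\Fr^e_*E)-\sigma=p^{-2e}(\delta(E)-\sigma)$, and we let $e \to \infty$.
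\end{proof}

\section{BG inequality and inseparable covers} \label{sec:insep}
\subsection{Statement of the result}
\begin{prop} \label{prop:insep}
Let $S$ be a surface.
\begin{enumerate}
\item Let $H$ be a nef and big divisor, and $\ell>0$ an integer with $\ell \geq K_SH$ and $\ell \geq \mu_{\max, H}(\Omega_S)$. Then $C(S) \leq \ell^2/(12H^2)$.
\item If $\pi \colon Y \to S$ is the cover associated with $N \subset \Omega_S$, then
\[
C(S) \leq \frac{C(Y)}{p}+\frac{p^2-1}{12p^2}\vol(N).
\]
\end{enumerate}
\end{prop}

\subsection{Variance of the HN slopes}
Let $X$ be a smooth projective variety with a homomorphism $\deg \colon \Pic(X) \to \bZ$ which is non-negative on effective divisors. It defines slopes and HN filtrations as usual. Let $\Omega$ be a vector bundle on $X$. An {\it $\Omega$-system} is a graded torsion free sheaf $W=\bigoplus_jW_j$ with maps $\theta \colon W_j \to W_{j-1} \otimes \Omega$ such that $\theta \wedge \theta=0$. It is {\it semistable} if all its $\theta$-invariant graded subsheaves have slope at most $\mu(W)$. We put
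\[
D(W):=\sum_jj\bigl(\deg W_j-\mu(W)\rk W_j\bigr).
\]
In the next two proofs we subtract a multiple of the rank from $\deg$, so that the whole sheaf has degree zero.

\begin{lem} \label{lem:arakelov}
Let $\Omega$ be a line bundle and $\ell \geq \max\{0, \deg\Omega\}$. If $W$ is a semistable $\Omega$-system with $\theta^p=0$, then $D(W) \leq \frac{p^2-1}{12}\ell\rk W$.
\end{lem}
\begin{proof}
Choose a homogeneous Jordan basis for $\theta$ at the generic point. Each block occupies an interval of indices $j$. Order the blocks so that the midpoints of these intervals satisfy $z_1 \geq z_2 \geq \cdots$. The partial sums of the blocks define a filtration of $W$ by saturated invariant graded subsheaves. Let $d_i$ be the degree of the $i$-th factor. By semistability,
\[
\sum_iz_id_i=\sum_i(z_i-z_{i+1})(d_1+\cdots+d_i) \leq 0.
\]
A factor with midpoint $z$ is a sum of $n \leq p$ rank one sheaves $L_j$, with $\deg L_j \leq \deg L_{j-1}+\ell$. Pairing $j$ with $2z-j$, we get
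\[
\sum_j(j-z)\deg L_j \leq \ell\sum_j(j-z)^2=\frac{n(n^2-1)}{12}\ell.
\]
Adding these inequalities to the first one gives the result.
\end{proof}

Now fix a map $\Omega_X \to \Omega$ which is the identity or has a line bundle as its target. Let $V$ be a vector bundle with a connection $\nabla \colon V \to V \otimes \Omega$, integrable in the first case. A finite decreasing filtration by saturated subsheaves $V^j$ is {\it transversal} if $\nabla V^j \subset V^{j-1} \otimes \Omega$ for all $j$. Its associated graded sheaf is an $\Omega$-system. We write $V^{>t}$ for the step of the HN filtration consisting of the slopes greater than $t$.

\begin{lem} \label{lem:filt}
Assume that all $\nabla$-invariant saturated subsheaves of $V$ have slope at most $\mu(V)$. Let $\ell>0$ satisfy $\nabla V^{>t} \subset V^{>t-\ell} \otimes \Omega$ for all $t \in \bR$. Then there is a transversal filtration whose system $W$ is semistable and satisfies $\rk V \cdot \Var(V) \leq \ell D(W)$.
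\end{lem}
\begin{proof}
For a transversal filtration we have $D=\sum_j\deg V^j$. If $V^j=V^{j-1}$, then $V^j$ is invariant and $\deg V^j \leq 0$. There are at most $\rk V$ other indices. Hence $D$ is bounded above. Its values are discrete, so we can choose a filtration with $D$ maximal. Let $W$ be its system.

Given a saturated invariant graded subsheaf $W' \subset W$, replace each $V^{j+1}$ by the preimage of $W'_j$ in $V^j$. The new filtration is transversal, and $D$ changes by $\deg W'$. Thus $\deg W' \leq 0$, and $W$ is semistable. Finally, the filtration $(V^{>t+j\ell})_j$ is transversal for every $t$, so
\[
\ell D(W) \geq \int_0^\ell\sum_j\deg V^{>t+j\ell}\,dt=\int_{\bR}\deg V^{>t}\,dt=\rk V \cdot \Var(V). \qedhere
\]
\end{proof}

To apply Lemma \ref{lem:arakelov} to $\Omega_S$-systems, we pass to $q \colon \bP(\Omega_S) \to S$, with its tautological sequence $0 \to L' \to q^*\Omega_S \to L \to 0$. For $H$ and $\ell$ as in Proposition \ref{prop:insep} (1), define $\deg L:=\ell$ and $\deg q^*L_0:=L_0H$ for $L_0 \in \Pic(S)$.

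\begin{lem} \label{lem:proj}
This degree is non-negative on effective divisors. If $W$ is a $\mu_H$-semistable $\Omega_S$-system, then $q^*W$ is a semistable $L$-system.
\end{lem}
\begin{proof}
A prime divisor dominating $S$ has class $nL-q^*L_0$. Its equation is a separable binary form of degree $s$ in $p^e$-th powers, where $n=sp^e$. If $s \geq 2$, its discriminant is a non-zero section of $(s-1)(nK_S-2L_0)$. If $s=1$, then $L_0$ is a saturated subsheaf of $\Fr^{e*}\Omega_S$. For $e>0$ it is not a Frobenius pull-back, so the canonical connection gives a non-zero map $\mcO_S(2L_0-nK_S) \to \Omega_S$. In all cases $L_0H \leq n\ell$, which proves the first assertion.

Suppose that the $L$-system $q^*W$ is not semistable, and let $U$ be its maximal destabilizing subsystem. Then $\theta$ induces a map $U \to (q^*W/U) \otimes L'$ of $L$-systems, up to a shift of the grading. It vanishes because $\deg L' \leq 0$. Hence $q^*W$ is not semistable as a $q^*\Omega_S$-system either. Now let $U$ be its maximal destabilizing $q^*\Omega_S$-subsystem.

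The Hasse derivatives along the fibers of $q$ act on $q^*W$ and commute with $\theta$. If the $i$-th one is the first which does not preserve $U$, it induces a non-zero $\mcO$-linear map of systems $U \to (q^*W/U) \otimes (L' \otimes L^{-1})^{\otimes i}$. This is impossible, as $\deg L'<\deg L$. So $U$ is preserved by all Hasse derivatives, and it is therefore the pull-back of a subsystem of $W$. This contradicts semistability.
\end{proof}

\subsection{Proof of Proposition \ref{prop:insep}}
Let $H$ be nef and big, and let $E$ be a $\mu_H$-semistable vector bundle of rank at most $r$.

\begin{proof}[Proof of (1)]
Consider $V=\Fr^*E$ with its canonical connection. Invariant saturated subsheaves descend to $E$, so they do not destabilize $V$. By Lemma \ref{lem:proj} with $\theta=0$, the functor $q^*$ preserves HN filtrations. Hence there is no non-zero map $q^*V^{>t} \to q^*(V/V^{>t-\ell}) \otimes L$, and so none from $V^{>t}$ to $(V/V^{>t-\ell}) \otimes \Omega_S$. Thus Lemma \ref{lem:filt} applies and gives a system $W$.

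For a local vector field $\xi$, the operator $\nabla_\xi^p=\nabla_{\xi^p}$ lowers the filtration by at most one step. So $\theta_\xi^p=0$. Since the $\theta_\xi$ commute, the $L$-system $q^*W$ satisfies $\theta^p=0$. Lemmas \ref{lem:arakelov} and \ref{lem:proj} now give $\Var(V) \leq (p^2-1)\ell^2/12$. By (\ref{eq:var}),
\[
p^2\delta(E) \leq C_r(S)+\frac{(p^2-1)\ell^2}{12H^2}.
\]
We take the supremum over $E$ and use the finiteness of $C_r(S)$.
\end{proof}

\begin{proof}[Proof of (2)]
Consider $V=\pi^*E$, with slopes measured by $\pi^*H$. It has a canonical connection $V \to V(M)$ with zero $p$-curvature, and $M\pi^*H=NH$. An invariant saturated subsheaf is the pull-back of a subsheaf of $E$ outside the preimage of a finite set, so it does not destabilize $V$. Lemmas \ref{lem:arakelov} and \ref{lem:filt} apply for every $\ell>\max\{0, NH\}$. By (\ref{eq:var}) on $Y$,
\[
p\,\delta(E) \leq C(Y)+\frac{p^2-1}{12} \cdot \frac{\max\{0, NH\}^2}{pH^2}.
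\]
By Lemma \ref{lem:pol}, the right hand side bounds $pC(S)$ for every $H$. If $N$ is big, take $H$ proportional to its positive part. Otherwise there is a non-zero nef $\bR$-divisor $H_0$ with $NH_0 \leq 0$. For $H=H_0+\epsilon H_1$ with $H_1$ ample, the last fraction tends to zero with $\epsilon$, and we approximate $H$ by rational classes.
\end{proof}

\section{Foliations on ruled surfaces} \label{sec:fol}
\subsection{Statement of the result}
In this section $p \geq 5$, the map $f \colon Y \to B$ is a ruling, and $\mcG=\mcO_Y(-M)$ is a foliation with $m:=MF \in \{1, 2\}$. The map $\mcG \to f^*\mcT_B$ is non-zero. Its divisor $R=R_{\hor}+R_{\ver}$, split into horizontal and vertical parts, satisfies
\begin{equation} \label{eq:R}
M \sim f^*K_B+R.
\end{equation}
We fix a rational generator of $\mcG$ and a rational $2$-form. On every smooth model $X$ of $Y$, or of a separable cover of $Y$, they determine actual divisors $M_X$, $K_X$ and $T_X:=M_X-K_X$.

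\begin{defin}
An $f$-nef $\bQ$-divisor $A$ on $Y$ is {\it admissible} if, for every smooth birational model $h \colon X \to Y$, the divisor $M_X-h^*A$ is effective and vertical, and $h^*A$ has degree zero on its components.
\end{defin}

In particular, an admissible divisor satisfies $AF=m$ and $AM=A^2$.

\begin{prop} \label{prop:key}
Let $A$ be admissible.
\begin{enumerate}
\item If $m=1$, then $K_YA \geq \frac13A^2-\beta$.
\item If $m=2$, then $K_YA \geq AR_{\hor}$.
\end{enumerate}
\end{prop}

\subsection{A logarithmic model}
Put $n:=144$, which is prime to $p$. Choose a non-empty finite set $\Sigma \subset B$, of cardinality divisible by $n$, outside which $f$ is smooth, $\mcG$ is a subbundle, and $M=A$. There is a cyclic cover $B' \to B$ of degree $n$, totally ramified over $\Sigma$ and \'etale elsewhere. Let $G$ be its Galois group, and put $\tb:=\beta+|\Sigma|$.

All models of $Y$ or of $Y \times_BB'$ below are smooth and unchanged outside $\Sigma$. On such a model $X$, let $D$ be the reduced preimage of $\Sigma$. Write $D=D^{\inv}+D^{\non}$, separating invariant and non-invariant components, and put
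\[
\tM_X:=M_X+D^{\non}, \qquad \tT_X:=\tM_X-K_X-D=T_X-D^{\inv}.
\]
Then $\mcO_X(-\tM_X)=\mcG \cap \mcT_X(-\log D)$, and its annihilator in $\Omega_X(\log D)$ is $\mcO_X(-\tT_X)$. A point where $\mcO_X(-\tM_X)$ is not a subbundle of $\mcT_X(-\log D)$ is called a {\it zero}. On a model of $Y \times_BB'$ we have $c_2(\mcT_X(-\log D))=-2n\tb$. So the number of zeros, counted with multiplicity, is
\begin{equation} \label{eq:zeros}
\tM_X\tT_X-2n\tb.
\end{equation}

At a smooth point $y$ of a fiber over $\Sigma$, take formal coordinates $(t, w)$, where $t$ is a uniformizer on $B'$ with $t^n$ defined on $B$. Write a generator of $\mcO_X(-\tM_X)$ as
\[
\partial=\alpha\,t\partial_t+\gamma\,\partial_w, \qquad \alpha, \gamma \in k[[t, w]] \text{ coprime}.
\]
The {\it index} $l$ of $y$ is the minimum of the vanishing orders of $w\alpha(0, w)$ and $\gamma(0, w)$. Suppose that $w\alpha$ and $\gamma$ lie in $(t, w)^l$, which is automatic for $l \leq 1$. The chart $w=tu$ shows that blowing up $y$, with exceptional curve $E$, has the effect
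\begin{equation} \label{eq:blow}
\tM \mapsto \tM-(l-1)E, \qquad \tT \mapsto \tT-lE.
\end{equation}
The new node is not a zero, since $\alpha$ and $\gamma/w$ generate $(w^{l-1})$ there.

\begin{lem} \label{lem:model}
There is a $G$-equivariant model $Y'$ of $Y \times_BB'$ without zeros, such that each fiber over $\Sigma$ is reduced and has the following properties:
\begin{enumerate}
\item Either it is irreducible and invariant, or $m=2$ and it is a chain, with $\tT$ of degree $2$ on the two extreme components and of degree $0$ on the others.
\item Call a point of index one on an invariant component an {\em end}. Each component $E$ contains exactly $\tT E$ ends. In particular, the fiber has $m+2$ ends.
\end{enumerate}
\end{lem}
\begin{proof}
\Step{1}{Removing the zeros}
Contract $Y$ to a $\bP^1$-bundle over $B$, pull it back to $B'$, and repeatedly blow up all zeros. We show that this process stops. A zero has index at least two. Indeed, at a zero of index one the linear part of $\partial$ has exactly one non-zero eigenvalue, and Lemma \ref{lem:rs} would give a common factor of $\alpha$ and $\gamma$.

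Put $(n_1, n_2, n_3, n_4):=(1, 2, 12, 144)$. Call a zero of index $l$ {\it good} if $l \leq 4$ and we can choose $\alpha, \gamma \in k[[t^{n_l}, w]]$. Initially all zeros are good, because $\partial$ comes from $B$, and $\alpha|_{t=0}$, $\gamma|_{t=0}$ are sections of line bundles of degrees $m$ and $m+2$.

At a good zero, let $e$ be the minimum of $i/(l-j)$ over the monomials $t^iw^j$ with $j<l$ occurring in $w\alpha$ or $\gamma$. Such monomials exist since $\alpha$ and $\gamma$ are coprime, and $e$ is a positive multiple of $n_{l-1}$. Blow up $e$ times along $w=0$. Each center is a zero of index $l$ to which (\ref{eq:blow}) applies. The remaining zeros over our point lie on the last exceptional curve, away from the node. With $w=t^eu$, the new coefficients are
\[
\alpha_1=t^{-e(l-1)}\alpha, \qquad \gamma_1=t^{-el}\gamma-eu\alpha_1.
\]
They lie in $k[u][[t^{n_{l-1}}]]$, and modulo $t$ their degrees are at most $l-1$ and $l$. So the new zeros have index at most $l$, and those of smaller index are good.

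Suppose that $u=c$ has index $l$. Then modulo $t$, the functions $\alpha_1, \gamma_1$ are scalar multiples of $(u-c)^{l-1}, (u-c)^l$, and $c \neq 0$ by the choice of $e$. As $p>l$, the monomial $t^ew^{l-1}$ occurs in $w\alpha$ or $\gamma$. Hence $n_l$ divides $e$, and this zero is good as well. Each blow-up lowers (\ref{eq:zeros}) by $l(l-1)$. We thus reach an equivariant model with reduced fibers and no zeros.

\Step{2}{Contractions}
Let $E$ be a component of a fiber over $\Sigma$, containing $s$ nodes. We have $\tT E=\tM E+2-s$. If $E$ is invariant, $\partial$ restricts to a non-zero section of $\mcT_E(-\text{nodes}) \otimes \mcO_E(\tM)$, so $\tT E \geq 0$. Otherwise $\partial$ generates the kernel $\mcO_E$ of $\mcT_X(-\log D)|_E \to \mcT_E$, so $\tM E=0$. Thus $\tM E \geq 0$ for $s \geq 2$.

If $s=1$, then $E$ is a $(-1)$-curve and $\tM E \geq -1$. If moreover $\tM E \leq 0$, then $(\tM E)(\tT E)=0$. In this case contracting $E$ preserves (\ref{eq:zeros}) and creates no zero. Such curves are disjoint, since $\tM F>0$. Contract them all and repeat. In the end $\tM$ is nef on the fiber and positive on its components with $s=1$. Its total degree is $m \leq 2$, which gives (1).

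\Step{3}{The ends}
Let $E$ be invariant, and consider a point where the section in Step 2 vanishes. As there are no zeros, the eigenvalue of $\partial$ normal to $E$ is non-zero there. If the point is a node or the vanishing is not simple, the other eigenvalue is zero. By Lemma \ref{lem:rs}, $\partial$ then vanishes along a curve, which must be $E$. This contradicts invariance. So the section vanishes simply and exactly at the ends, proving (2).
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
Let $y$ be an end, with stabilizer $G_y$. Normalize $\partial$ by $\partial t=t$. Then $\partial^p=\partial$ and $\partial$ commutes with $G_y$. So we can choose $w$ to be a common eigenvector of $\partial$ and $G_y$. After $j$ blow-ups along $w=0$, the last exceptional curve $E_y$ has the coordinate $w/t^j$. By the Chinese remainder theorem, we can choose $j \geq 1$ so that $w/t^j$ is killed by $\partial$ and fixed by $G_y$. Then $E_y$ is non-invariant and is fixed pointwise by $G_y$.

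Doing this at every end, we obtain a model $Y''$ without zeros. By (\ref{eq:blow}) and Lemma \ref{lem:model} (2), the divisor $\tT_{Y''}$ has degree one on each $E_y$ and degree zero on all other components over $\Sigma$.

Take a model $W$ with morphisms $\sigma \colon W \to Y''$ and $h \colon W \to Y$, and put
\[
\Psi:=\tM_W-h^*A, \qquad \Theta:=\sigma^*\tT_{Y''}-\tT_W.
\]
Logarithmic forms pull back to logarithmic forms, so $\Theta \geq 0$. For the same reason, as $Y'$ has no zeros, the morphism $\sigma' \colon W \to Y'$ satisfies $\tM_W \geq \sigma'^*\tM_{Y'}$. Since $h^*A$ is $\sigma'$-nef, the negativity lemma gives
\begin{equation} \label{eq:psi}
\Psi \geq \sigma'^*\sigma'_*\Psi+(\tM_W-\sigma'^*\tM_{Y'}).
\end{equation}

A tame extension of divisorial valuation rings is logarithmically \'etale. Hence, if a curve $E' \subset W$ over $\Sigma$ lies over a divisor $E$ on some model of $Y$ with ramification index $e$, the coefficients of $\tM$ and $\tT$ at $E'$ are $e$ times those at $E$. Also, $E'$ is invariant if and only if $E$ is. Admissibility now shows that $\Psi \geq 0$, and that the coefficient $\psi_y$ of $E_y$ in $\Psi$ satisfies
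\begin{equation} \label{eq:end}
\psi_y \geq |G_y|.
\end{equation}
By the projection formula and (\ref{eq:zeros}),
\[
nA\tT_Y=(\tM_{Y''}-\sigma_*\Psi)\tT_{Y''}-h^*A \cdot \Theta=2n\tb-\sum_y\psi_y-h^*A \cdot \Theta.
\]
Using a subscript $v$ for the part over $v \in \Sigma$, we obtain
\begin{equation} \label{eq:tau}
A^2-K_YA=2\beta+\sum_{v \in \Sigma}\tau_v, \qquad
\tau_v:=2+AD^{\inv}_v-\frac1n\sum_{y \mapsto v}\psi_y-\frac1nh^*A \cdot \Theta_v.
\end{equation}
Write the fiber of $Y$ over $v$ as $\sum b_EE$.

\begin{proof}[The case $m=1$]
Here $Y'$ is a $\bP^1$-bundle. Let $n\rho_v \geq 0$ be the coefficient of its fiber over $v$ in $\sigma'_*\Psi$. Let $\mu_v \in [0, 1]$ be the sum of $b_E\,AE$ over the invariant components $E$. If $\rho_v>0$, then (\ref{eq:psi}) shows that all these components occur in $M-A$, and so $\mu_v=0$.

The rational vector field $(\gamma/\alpha)\partial_w$ on the fiber of $Y'$ is $G$-invariant and has a single pole, which is simple. So $G$ fixes this pole and acts on its tangent line by $\pm1$. Hence $G$ acts on the fiber through a group of order at most two. One of the three ends is fixed, and the other two have $|G_y| \geq n/2$. Moreover $\psi_y \geq n\rho_v$ by (\ref{eq:psi}). Considering $\rho_v=0$ and $\rho_v>0$ separately for the second inequality, we get
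\begin{equation} \label{eq:tau1}
\tau_v \leq \mu_v+\min\{0, 1-2\rho_v\} \leq \frac23\left(\frac12-\rho_v+\mu_v\right).
\end{equation}

On the $\bP^1$-bundle $Y'$ we have $K+D \equiv -2\tM+(\tM^2+n\tb)F$. Since (\ref{eq:zeros}) vanishes, $\tM_{Y'}^2=\frac32n\tb$. Therefore
\[
nA\tM_Y=h^*A \cdot \tM_W \geq (\tM_{Y'}-\sigma'_*\Psi)\tM_{Y'}=\frac32n\tb-n\sum_v\rho_v.
\]
As $AD_v^{\non} \leq 1-\mu_v$, this gives
\[
A^2=A\tM_Y-AD^{\non} \geq \frac32\beta+\sum_v\left(\frac12-\rho_v+\mu_v\right).
\]
Together with (\ref{eq:tau}) and (\ref{eq:tau1}), we obtain $A^2-K_YA \leq \beta+\frac23A^2$.
\end{proof}

\begin{proof}[The case $m=2$]
By (\ref{eq:R}) we have $A^2=2\beta+AR$. So it suffices to prove $\tau_v \leq AR_{\ver, v}$. Differentiating a local equation of the fiber gives
\begin{equation} \label{eq:Rv}
R_{\ver, v} \geq D_v^{\inv}+\sum_E(b_E-1)E.
\end{equation}
By (\ref{eq:end}), each $G$-orbit of ends contributes at least $n$ to $\sum\psi_y$. If there are at least two orbits over $v$, then $\tau_v \leq AD^{\inv}_v$ and we are done.

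Suppose that $G$ is transitive on the four ends. If the fiber of $Y'$ is a chain, a generator $g$ of $G$ reverses it. In either case, no component is fixed pointwise. Let $E$ be a component on $Y$ with $b_E=1$ and $AE>0$, and let $E' \subset W$ be the curve dominating it. Then $E'$ has multiplicity one in its fiber, $E' \to E$ is birational, and $G$ acts trivially on $k(E')$. We claim that $E'$ has coefficient at least $n/2$ in $\Theta$.

The curve $E'$ is obtained from $Y'$ by $j \geq 1$ successive blow-ups at $G$-fixed smooth points of the fibers. These create no zeros, so the centers have index $0$ or $1$. If one center has index $0$, then so do all later ones, and $E'$ is invariant. By (\ref{eq:blow}) and (\ref{eq:psi}), $E$ then occurs in $M-A$, contradicting $AE>0$. So all centers have index one.

The first center is fixed by $G$, hence is not an end. By (\ref{eq:blow}), the coefficient of $E'$ in $\Theta$ is therefore $j$. Moreover, the first center lies on a non-invariant component, which must be the middle one of a chain. The element $g$ exchanges its two nodes, so it acts on this component as an involution. If $g^*t=\zeta t$, then $g$ acts on the $j$-th exceptional curve with multiplier $-\zeta^{-j}$. This must be $1$, so $j \geq n/2$, proving the claim.

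The claim, the identity $1=\frac12\sum b_E\,AE$, and (\ref{eq:Rv}) give
\[
\tau_v \leq 1+AD_v^{\inv}-\frac12\sum_{b_E=1}AE=AD_v^{\inv}+\sum_{b_E \geq 2}\frac{b_E}{2}AE \leq AR_{\ver, v}. \qedhere
\]
\end{proof}

\section{BG inequality on surfaces of general type} \label{sec:gen}
In this section $S$ is a minimal surface of general type, and $K:=K_S$.

\subsection{Reduction to a ruled cover}
\begin{lem} \label{lem:adj}
Let $f \colon Y \to B$ be a ruling and $A$ an $f$-nef $\bQ$-divisor with $d:=AF>0$. Then $K_Y+\frac2dA-\left(\frac{A^2}{d^2}+\beta\right)F$ is numerically equivalent to an effective $\bQ$-divisor.
\end{lem}
\begin{proof}
On a $\bP^1$-bundle this class is zero. Since $K_YF=-2$, the $(-1)$-curves in a reducible fiber have total multiplicity at least two. So one of them, say $E$, has $AE \leq d/2$. Contracting $E$ does not decrease $A^2$, and $K_Y+\frac2dA$ exceeds the pull-back of its image by $(1-\frac2dAE)E \geq 0$. We conclude by induction.
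\end{proof}

If $\mu_{\max, K}(\Omega_S) \leq \frac{p}{p-1}K^2$, then Proposition \ref{prop:insep} (1) with $H=K$ and $\ell=\max\{K^2, \mu_{\max, K}(\Omega_S)\}$ gives
\[
C(S) \leq \frac{p^2}{12(p-1)^2}K^2.
\]
This is smaller than the bounds in Theorems \ref{thm:main} and \ref{thm:all}. So we may assume that $\Omega_S$ contains a saturated line bundle $N$ with
\begin{equation} \label{eq:a}
NK=\frac{p(1+a)}{p-1}K^2, \qquad a>0.
\end{equation}
Its annihilator $\mcF \cong \mcO_S(N-K)$ has positive degree, and $\mcT_S/\mcF$ has negative degree. Hence the $p$-th power map $\Fr^*\mcF \to \mcT_S/\mcF$ vanishes, and $\mcF$ is a foliation.

Let $\pi \colon Y \to S$ be the cover associated with $N$, and put $Q:=\pi^*K$. By (\ref{eq:cover}), we have $Q^2=pK^2$ and $K_YQ=-aQ^2<0$. Thus $\kappa(Y)=-\infty$ and $C(Y)=0$. Proposition \ref{prop:insep} (2) and the Hodge index theorem give
\begin{equation} \label{eq:basic}
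C(S) \leq \frac{p^2-1}{12p^2}\vol(N) \leq \frac{p+1}{12(p-1)}(1+a)^2K^2.
\end{equation}
For any ruling of $Y$, with $d:=QF$, Lemma \ref{lem:adj} gives
\begin{equation} \label{eq:ad}
a \leq \frac1d-\frac{\beta d}{Q^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:all}]
If $Y$ is irrational, then $a \leq 1$ by (\ref{eq:ad}). If $Y$ is rational, then $Q$ is effective by Riemann-Roch. Being nef and big, it is numerically connected, so $Q(Q+K_Y) \geq -2$. In both cases $a \leq 1+2/(pK^2)$. Hence $(1+a)^2K^2 \leq 4K^2+5$, and we apply (\ref{eq:basic}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $p \geq 5$ and put $\lambda:=(p-3)(p+\frac13)$, so that $c_p=(p^2-1)/(12\lambda)$. To prove (1) and (2), suppose for a contradiction that $C(S)>c_pK^2$. When $b_1(S)=0$, suppose in addition that
\begin{equation} \label{eq:extra}
K^2 \geq 8p^3 \quad \text{or} \quad C(S)>c_pK^2+4p.
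\end{equation}
With $s=3p-4 \geq 11$, the inequality (\ref{eq:basic}) gives
\begin{equation} \label{eq:alow}
1+a>\frac{p-1}{\sqrt{\lambda}}=\frac{s+1}{\sqrt{s^2-25}} \geq 1+\frac1s+\frac{25}{2s^2} \geq 1+\frac{1}{3p-5}+\frac1{p^2}.
\end{equation}
It also shows that the second alternative in (\ref{eq:extra}) implies
\begin{equation} \label{eq:32}
(2a+a^2)K^2>32p.
\end{equation}

\Step{1}{Choice of a ruling}
We claim that $Y$ has a ruling $f \colon Y \to B$ for which all $\pi$-exceptional curves are vertical, and
\begin{equation} \label{eq:large}
\beta \geq 0 \quad \text{or} \quad K^2 \geq 5pd.
\end{equation}
Note that if these curves are vertical, then (\ref{eq:cover}) gives $d=(p-1)m-2$ with $m=MF \geq 1$.

If $b_1(S)>0$, the map from $Y$ to the Albanese variety of $S$ is non-constant. It factors through the base of the ruling and contracts the $\pi$-exceptional curves, so the claim holds.

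Let $b_1(S)=0$. For a rational number $\tau$ slightly smaller than $a$, the divisor $K_Y+\tau Q$ is not pseudo-effective. Since $Q$ is nef, its minimal model program only contracts $(-1)$-curves, and this does not decrease $Q^2$. It ends either with $\bP^2$, in which case $Q^2 \leq 9/a^2$, or with a ruling having $d \leq 2/a<6p$. If a $\pi$-exceptional curve is horizontal for this ruling, then $(\pi_*F)^2 \geq 1$, and the Hodge index theorem gives $K^2 \leq d^2$.

Thus either we have a ruling with vertical exceptional curves, or $a^2K^2 \leq 4$. In the latter case $a>1/(3p)$ gives $K^2<36p^2$ and $(2a+a^2)K^2 \leq 24p+4$, contradicting (\ref{eq:extra}). In the former case $a \leq 2/d \leq 1$, so either of $K^2 \geq 8p^3$ and (\ref{eq:32}) implies $K^2 \geq 5pd$. This proves the claim.

By (\ref{eq:ad}) and (\ref{eq:large}), we have $a \leq 1/d+1/p^2$. Comparing with (\ref{eq:alow}), we get $d<3p-5$. Hence $m \in \{1, 2\}$, and we can use the notation of Section \ref{sec:fol}.

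\Step{2}{The horizontal part of $R$}
Let $P$ be the positive part of $N$. By (\ref{eq:basic}), we have $P^2>(p^2/\lambda)K^2>K^2$. Put $F_S:=\pi_*F$, so that $\pi^*F_S \equiv pF$ and $NF_S=pm$. We claim that $P\Gamma>0$ for the image $\Gamma \subset S$ of any component of $R_{\hor}$.

Such a component has degree at most $2<p$ over $B$, so it is transverse to the general fiber. Along it, $\mcG$ is tangent to the fibers. Hence it is non-invariant and maps birationally to $\Gamma$. In particular $\Gamma F_S \geq p$ and $K\Gamma+\Gamma^2 \geq \beta$.

Suppose that $P\Gamma=0$, and put $u:=PF_S/(\Gamma F_S) \leq m$. The Hodge index theorem gives $(P-u\Gamma)^2 \leq 0$, so $-\Gamma^2 \geq P^2/m^2$. Using (\ref{eq:large}) and $5pd \geq 50$, we obtain
\[
(K+\Gamma)^2 \geq K^2-\Gamma^2+2\beta \geq \left(\frac{23}{25}+\frac1{m^2}\right)K^2.
\]
The Hodge index theorem also gives $P^2(K+\Gamma)^2 \leq (PK)^2 \leq (NK)^2$. By (\ref{eq:a}) and (\ref{eq:alow}),
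\[
\frac{23}{25}+\frac1{m^2}<\frac{\lambda(1+a)^2}{(p-1)^2} \leq \left(\frac{1+1/d}{1+1/(3p-5)}\right)^2.
\]
The right hand side is largest for $p=5$, where it equals $(15/11)^2$ for $m=1$ and $(35/33)^2$ for $m=2$. Both values are too small, which proves the claim.

\Step{3}{An admissible divisor}
Call a curve on $S$ vertical if it is orthogonal to $F_S$. By (\ref{eq:R}), we have $N \equiv \beta F_S+\pi_*R$. Consider the effective vertical $\bQ$-divisors $Z$ such that $N-Z$ is non-negative on all vertical curves. Both $\pi_*R_{\ver}$ and the vertical part of $N-P$ have this property. It is given by rational linear inequalities and is preserved by taking minima. So there is a smallest such $Z$, and $P':=N-Z$ has degree zero on its components. By (\ref{eq:cover}), applied on every model, the divisor
\[
A:=M-\tfrac1p(Z_1+\pi^*Z) \equiv \tfrac1p\pi^*P'
\]
is admissible.

The divisor $Z':=P'-P$ is effective and supported on the negative part of $N$. By Step 2, it has no component in common with $\pi_*R_{\hor}$. Hence $AR_{\hor} \geq 0$. Also, writing $P' \equiv \beta F_S+\pi_*R_{\hor}+(\pi_*R_{\ver}-Z)$, we get $P'Z' \geq \beta F_SZ'$. Since $P^2=P'^2-P'Z'$ and $0 \leq F_SZ' \leq pm$, we have
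\[
P^2 \leq p(A^2+\epsilon), \qquad \epsilon:=\begin{cases} 0 & (\beta \geq 0), \\ 4 & (\beta=-2). \end{cases}
\]
Now (\ref{eq:basic}) and the assumption $C(S)>c_pK^2$ give
\begin{equation} \label{eq:A}
C(S) \leq \frac{p^2-1}{12p}(A^2+\epsilon), \qquad \lambda(A^2+\epsilon)>Q^2.
\end{equation}

\Step{4}{Conclusion}
By (\ref{eq:cover}), we have
\begin{equation} \label{eq:QA}
Q^2 \geq K_YQ+(p-1)QA, \qquad QA=K_YA+(p-1)A^2.
\end{equation}
Intersecting the divisor of Lemma \ref{lem:adj} for $A$ with $Q$, and using $d=(p-1)m-2$, we deduce
\[
Q^2 \geq \frac dm\left(\Bigl(p-1+\frac1m\Bigr)A^2+K_YA+m\beta\right).
\]
Proposition \ref{prop:key} then gives
\begin{equation} \label{eq:final}
Q^2 \geq \begin{cases} \lambda A^2 & (m=1), \\ \left(\lambda+\frac p6+2\right)A^2+\beta d & (m=2). \end{cases}
\end{equation}
For $\beta \geq 0$, this contradicts (\ref{eq:A}).

Let $\beta=-2$. By (\ref{eq:A}) and (\ref{eq:large}), we have $A^2>K^2/p-4 \geq 2d$. We claim that $Q^2 \geq (\lambda+\frac89)A^2$. For $m=2$ this follows from (\ref{eq:final}). For $m=1$, combine (\ref{eq:ad}), (\ref{eq:QA}) and Proposition \ref{prop:key} to get
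\[
\frac{p-2}{p-3}Q^2 \geq (p-1)\Bigl(p-\frac23\Bigr)A^2-2\beta \geq \left((p-2)\Bigl(p+\frac13\Bigr)+\frac43\right)A^2,
\]
which implies the claim.

By the claim and (\ref{eq:A}), we have $C(S) \leq c_pK^2+p/3$ and $A^2<\frac92\lambda$. The latter gives $K^2<p(\frac92\lambda+4)<8p^3$. This contradicts (\ref{eq:extra}), and proves (1) and (2).

\Step{5}{Raynaud's surfaces}
For $p \geq 5$, Raynaud's surfaces are minimal of general type, are fibered over a curve of genus at least two, and satisfy
\[
\chi(\mcO_S)=\frac{p^2-4p-1}{4(p-3)(3p+1)}K^2
\]
(see \cite{ray78} and \cite[Section 3.1]{gu16}). Thus $K^2/4-2\chi(\mcO_S)=c_pK^2$. Proposition \ref{prop:lower} and (2) give $C(S)=c_pK^2$. \'Etale covers of the base make $K^2$ arbitrarily large. This proves (3). \qed

\section{BG inequality on quasi-elliptic surfaces} \label{sec:qe}
Let $f \colon S \to B$ and $d>0$ be as in Theorem \ref{thm:qe}, and put $\chi:=\chi(\mcO_S)$. We recall the following facts from \cite{bm77, bm76}. We have $p \in \{2, 3\}$. The geometric generic fiber is a cuspidal cubic, and the curve of cusps $\Gamma$ is purely inseparable of degree $p$ over $B$. The canonical divisor is the pull-back of a $\bQ$-divisor $D$ on $B$ of degree $d \geq \beta+\chi$, with equality if there are no multiple fibers.

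Since the fibers are rational, $b_1(S)=2g(B)$, and so $12\chi=c_2(S) \geq -2\beta$. Hence $d \geq \frac56\beta$. Also $pd=K_S\Gamma \geq 1$. Put $\varphi(q):=(qd-\beta)/q^2$. For $q=p^e$ with $e \geq 1$, the inequalities $d>0$ and $d \geq \frac56\beta$ give
\begin{equation} \label{eq:phi}
0<\varphi(q) \leq \varphi(p).
\end{equation}
We have to prove that $C(S)=\max\{0, \varphi(p)-\chi\}$.

For a vector bundle $E$ of rank $r$, put $\mcA:=f_*\sEnd(E)$ and $\mcB:=f_*(\sEnd(E)(K_S))$. Let $\tau$ be the length of the torsion of $R^1f_*\sEnd(E)$. Riemann-Roch and relative duality give
\begin{equation} \label{eq:rr}
r^2(\delta(E)+\chi)=\chi(E, E)=\chi(\mcA)+\chi(\mcB)-\tau.
\end{equation}

\subsection{The upper bound}
\begin{prop} \label{prop:qeup}
We have $C(S) \leq \max\{0, \varphi(p)-\chi\}$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:pol}, it suffices to consider a bundle $E$ whose restriction $E_\eta$ to the generic fiber is stable. By Tsen's theorem, the division algebra $\End(E_\eta)$ is a field. It is the function field of a smooth cover $g \colon B' \to B$, whose degree $n$ divides $r$ since the generic fiber is geometrically integral. Write $n=sq$, where $s$ is the separable degree. Then $\beta':=2g(B')-2 \geq s\beta$.

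Local sections of $\mcA$ are integral over $\mcO_B$, so $\mcA \subset g_*\mcO_{B'}$. If $\phi$ is a local section of $\mcB$ and $jD$ is integral, then $\phi^j$ is a section of $\mcA(jD)$. Hence $\mcB \subset g_*\mcO_{B'}(\lfloor g^*D \rfloor)$. Both inclusions are generically equalities, so (\ref{eq:rr}) gives
\[
\delta(E)+\chi \leq \frac{nd-\beta'}{r^2} \leq \frac{s(qd-\beta)}{r^2}.
\]
If $q>1$, the right hand side is at most $\varphi(q)$, and we use (\ref{eq:phi}).

Let $q=1$. If $r=n$, then over a Galois closure $E_\eta$ splits into conjugate line bundles. So all $\Fr^{e*}E$ are $\mu_F$-semistable. Then $p^{2e}\delta(E) \leq C_r(S)$ for all $e$, and $\delta(E) \leq 0$.

If $r \geq 2n$, we may assume that $d>\beta$. For $p=2$ we have $n(d-\beta)/r^2 \leq (d-\beta)/4 \leq \varphi(2)$. For $p=3$ and $(n, r) \neq (1, 2)$ we have $n(d-\beta)/r^2 \leq (d-\beta)/8 \leq \varphi(3)$, because $15d+\beta \geq 0$. In the remaining case $\sEnd(E)=\mcO_S \oplus \sEnd_0(E)$, and the second summand has no cohomology on the generic fiber. So $4(\delta(E)+\chi)=\chi(E, E) \leq \chi$. This gives $\delta(E) \leq \max\{0, -\chi\}$, which suffices.
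\end{proof}

\subsection{The extremal bundle}
The next proposition completes the proof of Theorem \ref{thm:qe}.

\begin{prop}
There is a $\mu_F$-semistable vector bundle $E$ of rank $p$ with $\delta(E) \geq \varphi(p)-\chi$.
\end{prop}
\begin{proof}
Let $g \colon B' \to B$ be the normalization of $\Gamma$. It has the same genus as $B$. The cusps form a section of $S':=S \times_BB' \to B'$. On the generic fiber, the ideal sheaf of the cusp is geometrically stable, has Euler characteristic $-1$, and needs two generators at the cusp.

Regard sheaves on $S' \subset S \times B'$ as families of one-dimensional sheaves on the polarized surface $S$. By Langton's theorem \cite[Theorem 2.B.1]{hl10}, the above ideal sheaf extends to a sheaf $\mcP$ on $S'$ which is flat over $B'$ and has semistable fibers. These fibers are stable, since their Euler characteristic is $-1$. Let $E$ be the direct image of $\mcP$ on $S$. It has depth two, so it is a vector bundle of rank $p$. On the geometric generic fiber it is an iterated extension of the ideal sheaf of the cusp, so it is $\mu_F$-semistable. Clearly $g_*\mcO_{B'} \subset \mcA$.

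We show that $\tau=0$. Let $s$ be a uniformizer at a point of $B'$ over $b \in B$, and let $P=E/sE$ be the corresponding fiber of $\mcP$. The restriction $E|_{F_b}=E/s^pE$ is an extension of $p$ copies of $P$. The element $s$ acts nilpotently on $\Hom(E, P)$ by precomposition, with kernel $\Hom(P, P)=k$.

Suppose that $\hom(E, P) \geq 2$. Then there is a map $\phi \colon E \to P$ such that $\phi \circ s$ is the projection. It kills $s^2E$ and splits the sequence $0 \to P \to E/s^2E \to P \to 0$. So $E$ surjects onto $P \oplus P$. By semicontinuity, $P$ needs at least two generators at the point $\Gamma \cap F_b$. This forces $p=\rk E \geq 4$, a contradiction.

Hence $\hom(E, P)=1$, and $h^0(\sEnd(E)|_{F_b}) \leq p$ for all $b$. As $\rk\mcA \geq p$, this dimension is constant. Therefore $\tau=0$ and $\mcA=g_*\mcO_{B'}$.

Finally, $K_S$ has degree zero on every vertical curve. So $\mcP(K_S)$ also has stable fibers with the same Hilbert polynomial, and it is generically isomorphic to $\mcP$. The relative homomorphisms from $\mcP$ to $\mcP(K_S)$ form a line bundle $L$ on $B'$. A local generator of $L$ is non-zero on each fiber, hence an isomorphism. Thus $\mcP(K_S) \cong \mcP \otimes L$. Comparing the first Chern classes of the direct images on $S$, we find $\deg L=pd$. Since $g_*L \subset \mcB$ and both have rank $p$, (\ref{eq:rr}) gives $p^2(\delta(E)+\chi) \geq pd-\beta$.
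\end{proof}

\begin{ex} \label{ex:qe}
Let $p=3$, and let $B$ be the genus two curve $v^2=u^6+u$. The form $dv=du/(2v)$ is regular and has two simple zeros. So locally $v=v_i+a_i^3$ with $v_i$ regular. The Weierstrass equations $y^2=x_i^3+v_i$, where $x_i=x+a_i$, glue to a model of $y^2=x^3+v$. This model has trivial relative dualizing sheaf, and its only singularities are two points of type $A_2$.

Its minimal resolution $S$ is quasi-elliptic with $\chi(\mcO_S)=0$ and $d=\beta=2$. Let $S_j$ be the pull-back of $S$ by a connected \'etale cover of $B$ of degree $j$. By Theorem \ref{thm:qe},
\[
K_{S_j}^2=\chi(\mcO_{S_j})=0, \qquad C(S_j)=\frac{4j}{9}.
\]
Hence no function of the Chern numbers bounds $C(S)$ on quasi-elliptic surfaces. In particular, the constant $2-\chi(\mcO_S)$ fails for $j \geq 5$.
\end{ex}

\end{document}
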